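# Sharp Wasserstein stability of graded persistence diagrams for all exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betthauser, Bubenik and Edwards proved that graded persistence diagrams are stable for the 1-Wasserstein distance. Their proof uses the triangle inequality, which fails for signed diagrams when $p>1$. We prove stability for every $(p,q)$-Wasserstein distance and find the optimal constant, $2\max(1,2^{1/p-1/q})$. We extend their two-sided estimate over all levels to every finite $p$, with the optimal order of dependence on the rank. For the bottleneck distance we prove an inverse inequality with an absolute constant. In particular, the bottleneck distance between two diagrams is at most six times the sum of the uniform distances between their landscape functions.

## 1. Introduction

### Definitions

Let $\mathbb H=\{(x,y)\in\mathbb R^2:x<y\}$ and let $\Delta$ be the diagonal. A *diagram* $D$ is a finite multiset in $\mathbb H$. Put
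$$Q(x,y)=[x,\infty)\times(-\infty,y],\qquad r_D=\sum_{z\in D}\mathbf 1_{Q(z)}.$$
On $\mathbb H$ this is the rank function: $r_D(a,b)$ counts the bars $[x,y)$ that contain $[a,b)$.

The *$k$-th graded persistence diagram* [BBE] is the unique finitely supported function $D_k:\mathbb H\to\mathbb Z$ such that
$$\sum_z D_k(z)\mathbf 1_{Q(z)}=\mathbf 1_{\{r_D\ge k\}}\quad\text{on }\mathbb H.$$
Thus $\sum_kD_k=D$. The positive and negative parts $D_k^\pm$ record the peaks and valleys of the landscape function
$$\lambda_k^D(t)=\sup\{h>0:r_D(t-h,t+h)\ge k\},\qquad \sup\emptyset=0.$$

A *coupling* of $D$ and $E$ is a finite list of pairs $(z_i,z_i')$ of points of $\mathbb H\cup\Delta$, such that the $z_i$ in $\mathbb H$ form $D$ and the $z_i'$ in $\mathbb H$ form $E$. For $p,q\in[1,\infty]$, let $W_{p,q}(D,E)$ be the minimum over couplings of the $\ell^p$-norm of $(\|z_i-z_i'\|_q)_i$. Following [BE, BBE], put
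$$W_{p,q}(D_k,E_k)=W_{p,q}(D_k^++E_k^-,\;E_k^++D_k^-).$$
We call the points of $D_k^++E_k^-$ *sources* and those of $E_k^++D_k^-$ *targets*. We write $W_p=W_{p,p}$, so $W_\infty$ is the bottleneck distance. Throughout, $K\ge1$ is the largest value of $r_D$ or $r_E$ on $\mathbb H$.

### Previous results

Betthauser, Bubenik and Edwards [BBE, Section 6] proved the sharp inequalities
$$W_1(D_k,E_k)\le 2W_1(D,E),\qquad W_1(D_K,E_K)\le W_1(D,E),\tag{1}$$
$$W_1(D,E)\le\sum_kW_1(D_k,E_k)\le(2K-1)W_1(D,E).\tag{2}$$
They prove (1) by moving one coordinate at a time and applying the triangle inequality. They also show that the triangle inequality fails for graded diagrams whenever $p>1$.

Oudot and Scoccola [OS] proved signed bottleneck stability of multigraded Betti numbers, with constant $3$ in two parameters, and a signed 1-Wasserstein result. Applied to the indicator module of $\{r_D\ge k\}$, their bottleneck theorem gives $W_\infty(D_k,E_k)\le3W_\infty(D,E)$. This module has a resolution of length one, so their proof in fact gives the constant $2$. We therefore do not claim the upper bound in (3) below as new for $p=1$ or for $p=q=\infty$. We know of no earlier stability theorem for $1<p<\infty$.

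For landscapes, Bubenik [B1] proved $\sup_k\|\lambda^D_k-\lambda^E_k\|_\infty\le W_\infty(D,E)$. There are recent $L^p$ versions for different ground metrics [BZ, B3]. These bound the values of the landscapes and do not match their critical points. The ratio of the two sides of Bubenik's inequality is unbounded [B2, Proposition 6.1]. Ayhan and Needham [AN] showed that the two sides define the same topology but are not coarsely equivalent.

### New results

**Theorem 1 (sharp stability).** For all diagrams $D,E$, all $k\ge1$ and all $p\in[1,\infty]$,
$$W_{p,1}(D_k,E_k)\le 2\,W_{p,p}(D,E).$$
Consequently, for all $p,q\in[1,\infty]$,
$$W_{p,q}(D_k,E_k)\le C_{p,q}\,W_{p,q}(D,E),\qquad C_{p,q}=\begin{cases}2,&q\le p,\\ 2^{1+1/p-1/q},&q>p.\end{cases}\tag{3}$$
For every $(p,q)$, this is the least constant valid for all $k,D,E$. When $q\le p$, it is the least constant for each fixed $k$.

**Theorem 2 (all levels together).** For all $p\in[1,\infty]$,
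$$W_p(D_K,E_K)\le W_p(D,E),\qquad \sum_kW_p(D_k,E_k)\le(2K-1)W_p(D,E).$$
For $1\le p<\infty$,
$$(2K)^{1-p}\,W_p(D,E)^p\le\sum_kW_p(D_k,E_k)^p\le\bigl(2^p(K-1)+1\bigr)W_p(D,E)^p.\tag{4}$$
For fixed $p$, the upper bounds on both sums are optimal up to a factor $1+o(1)$ as $K\to\infty$. The constant on the left of (4) cannot be replaced by anything larger than $K^{1-p}$.

At $p=q=1$, these theorems reduce to (1) and (2), constants included.

**Theorem 3 (inverse stability with an absolute constant).** For all diagrams $D,E$,
$$W_\infty(D,E)\le 6\sum_k\min\bigl\{W_\infty(D_k,E_k),\ \|\lambda_k^D-\lambda_k^E\|_\infty\bigr\}.$$
No such inequality holds, with any constant, if the sum is replaced by an $\ell^\theta$-norm with $\theta>1$.

Combined with [B1], this gives
$$\sup_k\|\lambda_k^D-\lambda_k^E\|_\infty\le W_\infty(D,E)\le6\sum_k\|\lambda_k^D-\lambda_k^E\|_\infty.$$
So on diagrams of rank at most $K$, with any number of points, the landscape map is bi-Lipschitz with distortion at most $6K$. Example D below shows that the distortion is at least $K$.

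We do not claim that $6$ is optimal. We also leave open whether $W_p(D,E)\le C\sum_kW_p(D_k,E_k)$ holds with $C$ independent of $K$ when $1<p<\infty$.

## 2. Staircases

A *staircase* is a nonempty finite union of quadrants $Q(z)$. It can be written uniquely as $U=\bigcup_{i=1}^mQ(a_i,b_i)$ with both sequences strictly increasing. Its *outer* and *inner corners* are
$$U^+=\{(a_i,b_i):1\le i\le m\},\qquad U^-=\{(a_{i+1},b_i):1\le i<m\}.$$
The indices $i$ for which $Q(a_i,b_i)$ contains a given point are consecutive. Therefore
$$\mathbf 1_U=\sum_{i=1}^m\mathbf 1_{Q(a_i,b_i)}-\sum_{i=1}^{m-1}\mathbf 1_{Q(a_{i+1},b_i)}.\tag{5}$$
This identity also holds for weakly increasing sequences.

Let $P$ consist of $D$ and some diagonal points, with $|P|\ge k$. Then $U=\{r_P\ge k\}\subset\mathbb R^2$ is a staircase, since it is a union of $k$-fold intersections of quadrants. If $z\notin\mathbb H$, then $Q(z)\cap\mathbb H=\emptyset$. Hence (5) gives
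$$D_k^\pm=U^\pm\cap\mathbb H.\tag{6}$$
This is the description of $D_k$ in [BBE, Section 4].

**Lemma 4.**

(a) For $z\in\mathbb H$, we have $r_D(z)\ge k$ if and only if $z\in Q(u)$ for some $u\in D_k^+$.

(b) If $w\in D_k^-$, then $r_D(w)\ge k+1$.

(c) If $(a,b)\in D_k^\pm$, then $D$ contains a point $(a,y)$ with $y\ge b$ and a point $(x,b)$ with $x\le a$.

*Proof.* Part (a) follows from (6).

For (b), let $w=(a_{i+1},b_i)$. At least $k$ points of $D$ are counted by $r_D$ at $(a_i,b_i)$, and at least $k$ at $(a_{i+1},b_{i+1})$. All of them are counted at $w$. If there were only $k$ in total, they would all be counted at $(a_i,b_{i+1})$, which is not in $U$.

For (c), at an outer corner $r_D$ drops when we move slightly left, and also when we move slightly up. This gives the two points. For an inner corner, apply this to the two adjacent outer corners. ∎

## 3. Matching the corners of two staircases

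A *vertical strip* is a set $I\times\mathbb R$, and a *horizontal strip* is a set $\mathbb R\times I$, where $I$ is a compact interval. The width $w(S)$ of a strip $S$ is the length of $I$. All rectangles are axis-parallel.

**Proposition 5.** Let $U,U'$ be staircases such that no corner of $U$ has the same first coordinate or the same second coordinate as a corner of $U'$. Let $\mathcal S$ be a finite family of strips. Suppose that every nonempty open rectangle, bounded or not, contained in $U\setminus U'$ or in $U'\setminus U$ lies in a single member of $\mathcal S$. Then there is a bijection $\pi:U^+\sqcup U'^-\to U'^+\sqcup U^-$ such that, for all $1\le p<\infty$,
$$\sum_z\|z-\pi(z)\|_1^p\le2^p\sum_{S\in\mathcal S}w(S)^p.$$

*Proof.* Call the points of the domain sources and those of the codomain targets. We construct $\pi$ together with a list of nonnegative numbers, called *legs*. Each leg belongs to one matched pair and is charged to one strip. They will satisfy:

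1. Each pair has at most two legs, and its $\ell^1$-length is at most their sum.
2. Each leg charged to $S$ is at most $w(S)$.
3. The legs charged to $S$ sum to at most $2w(S)$.

These properties suffice, because they give
$$\sum_z\|z-\pi(z)\|_1^p\le2^{p-1}\sum_{\text{legs }\ell}\ell^p\le2^{p-1}\sum_Sw(S)^{p-1}\cdot2w(S).$$

**Step 1: cutting into pieces.** The boundaries of $U$ and $U'$ are paths going up and to the right. Each begins with a vertical ray and ends with a horizontal ray. By hypothesis they meet in finitely many points, each a transversal crossing in the interiors of two edges.

The crossings cut the region between the paths into *pieces*, whose interiors lie alternately in $U\setminus U'$ and $U'\setminus U$. The paths are monotone, so the projections of distinct pieces to either axis have disjoint interiors.

Consider a bounded piece, running from a crossing $\alpha$ to the next crossing $\omega$. Its upper boundary leaves $\alpha$ vertically and reaches $\omega$ horizontally. Its lower boundary does the opposite. List their vertices as
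$$\alpha,u_1,\bar u_1,u_2,\dots,\bar u_{m-1},u_m,\omega\qquad\text{and}\qquad\alpha,v_1,\bar v_1,v_2,\dots,\bar v_{n-1},v_n,\omega,$$
where
$$u_i=(a_i,b_i),\quad\bar u_i=(a_{i+1},b_i),\quad v_j=(c_j,d_j),\quad\bar v_j=(c_j,d_{j+1}).$$
Here $\alpha=(a_1,d_1)$, $\omega=(c_n,b_m)$, and all four coordinate sequences increase.

We use the same notation for unbounded pieces. In the first piece we put $d_1=-\infty$ and call $\alpha,v_1$ *fictitious*. In the last piece we put $c_n=+\infty$ and call $v_n,\omega$ fictitious. If there is no crossing, both conventions apply to the single piece.

In a piece of $U\setminus U'$, the non-fictitious points $u_i,v_j$ are sources and the points $\bar u_i,\bar v_j$ are targets. In a piece of $U'\setminus U$ the roles are reversed.

**Step 2: a chain of rectangles.** Fix a piece, and put
$$R_{ij}=\{(x,y):a_i<x<c_j,\ d_j<y<b_i\}.$$
These rectangles lie in the interior of the piece, and $R_{11}\ne\emptyset$.

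Suppose $R_{ij}\ne\emptyset$ and $(i,j)\ne(m,n)$. We claim that $R_{i+1,j}$ or $R_{i,j+1}$ is defined and nonempty. If $j=n$, this follows from $a_m<c_n$. If $i=m$, it follows from $d_n<b_m$. In the remaining case, if both were empty we would have
$$a_i<c_j\le a_{i+1},\qquad d_j<b_i\le d_{j+1}.$$
The edges $u_i\bar u_i$ and $v_j\bar v_j$ would then meet at $(c_j,b_i)$, although the two boundaries do not meet between $\alpha$ and $\omega$. This proves the claim.

We can therefore choose a chain of nonempty rectangles from $R_{11}$ to $R_{mn}$ in which each step increases one index by one.

Along the chain, maintain a *current strip* in $\mathcal S$ containing the current rectangle. Change it only when it fails to contain the next rectangle. This rule has two consequences.

- All four side coordinates are nondecreasing along the chain, so the rectangles contained in a given strip are consecutive. Hence an abandoned strip never becomes current again in this piece.
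- A step $i\to i+1$ shrinks the $x$-projection, so it never abandons a vertical strip. Likewise, a step $j\to j+1$ never abandons a horizontal strip.

**Step 3: pairing within a piece.** Form one pair at the start, one at each step from $R_{ij}$, and one at the end, according to the following table. V and H indicate whether the current strip is vertical or horizontal. By Step 2 the table covers all cases.

| Event | Strip type | Pair | Legs, and the strip charged |
|---|---|---|---|
| start | V | $\alpha,\ v_1$ | $c_1-a_1$ (current) |
| start | H | $\alpha,\ u_1$ | $b_1-d_1$ (current) |
| $i\to i+1$ | V → V | $u_i,\ \bar u_i$ | $a_{i+1}-a_i$ (unchanged strip) |
| $i\to i+1$ | H → H | $u_{i+1},\ \bar u_i$ | $b_{i+1}-b_i$ (new) |
| $i\to i+1$ | H → V | $v_j,\ \bar u_i$ | $b_i-d_j$ (old), $c_j-a_{i+1}$ (new) |
| $j\to j+1$ | H → H | $v_j,\ \bar v_j$ | $d_{j+1}-d_j$ (unchanged strip) |
| $j\to j+1$ | V → V | $v_{j+1},\ \bar v_j$ | $c_{j+1}-c_j$ (new) |
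| $j\to j+1$ | V → H | $u_i,\ \bar v_j$ | $c_j-a_i$ (old), $b_i-d_{j+1}$ (new) |
| end | V | $u_m,\ \omega$ | $c_n-a_m$ (current) |
| end | H | $v_n,\ \omega$ | $b_m-d_n$ (current) |

"Old" and "new" refer to the current strips before and after the step. They may coincide.

The table preserves the following invariant. On reaching $R_{ij}$, every vertex up to $u_i$ and $v_j$ on the two boundaries has been paired exactly once, with one exception. The exception is $u_i$ if the current strip is vertical, and $v_j$ if it is horizontal. So at the end every vertex is paired exactly once. The $\ell^1$-length of each pair of non-fictitious points is the sum of its legs.

If $d_1=-\infty$, the current strip is vertical whenever $j=1$. The first pair then consists of the two fictitious points, and we discard it and its leg. If $c_n=+\infty$, the current strip is horizontal whenever $j=n$, and we likewise discard the last pair. All remaining points and legs are finite.

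**Step 4: the charges.** All rectangles of the chain are nonempty. It follows from the table that each leg charged to a vertical strip $S$ is at most the horizontal side length of a rectangle for which $S$ is current. The same holds for horizontal strips and vertical side lengths. This proves property 2.

Suppose a vertical strip $S$ is current from $R_{ij}$ through $R_{i'j'}$. It is charged

- at most $c_j-a_i$ when it becomes current;
- exactly $(a_{i'}-a_i)+(c_{j'}-c_j)$ during the steps at which it stays current;
- at most $c_{j'}-a_{i'}$ when it is abandoned or the chain ends.

The total is at most $2(c_{j'}-a_i)$. The interval $(a_i,c_{j'})$ lies in the $x$-projection of $S$ and in that of the piece. Distinct pieces have non-overlapping projections, so the total over all pieces is at most $2w(S)$. Horizontal strips are symmetric. This proves property 3.

**Step 5: gluing.** A pair that does not involve a crossing already joins a source to a target. Each crossing has been paired, by a single leg, with an unbarred vertex in each of its two adjacent pieces. One of these two vertices is a source and the other is a target. Match them to each other and give this pair both legs. This defines $\pi$ and proves property 1. ∎

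## 4. The upper bounds

Fix a coupling $(z_i,z_i')_{i=1}^N$ of $D$ and $E$, with $z_i=(x_i,y_i)$ and $z_i'=(x_i',y_i')$.

### The inequalities of Theorem 1

By adding pairs $(o,o)$ with $o\in\Delta$, we may assume $N\ge k$. Put $P=(z_i)$, $P'=(z_i')$, $U=\{r_P\ge k\}$ and $U'=\{r_{P'}\ge k\}$. For each $i$, take the vertical strip between $x_i$ and $x_i'$ and the horizontal strip between $y_i$ and $y_i'$.

We check the covering hypothesis of Proposition 5. Suppose $[a,c]\times[d,b]\subset U\setminus U'$. Then $r_P(a,b)\ge k>r_{P'}(c,d)$, so some $i$ satisfies $(a,b)\in Q(z_i)$ and $(c,d)\notin Q(z_i')$. Hence
$$[a,c]\subset[x_i,x_i']\quad\text{or}\quad[d,b]\subset[y_i',y_i].$$
An open rectangle is an increasing union of compact ones, and there are finitely many strips. So every open rectangle in $U\setminus U'$ lies in one strip. The same holds for $U'\setminus U$.

If the corners have distinct coordinates as required, Proposition 5 gives a bijection $\pi$ such that
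$$\sum_z\|z-\pi(z)\|_1^p\le2^p\sum_i\|z_i-z_i'\|_p^p\qquad\text{for all }1\le p<\infty.\tag{7}$$
In general, translate $P'$ by $(\eta,\eta)$. This translates $U'$ without creating or destroying corners, and the coordinate condition holds for all small $\eta>0$. There are finitely many bijections, so one of them occurs along a sequence $\eta\to0$. It satisfies (7). Taking $p$-th roots and letting $p\to\infty$ gives the corresponding bound for $p=\infty$.

Now discard the pairs of $\pi$ with no point in $\mathbb H$. If a pair has exactly one point in $\mathbb H$, replace the other by the point where the segment between them meets $\Delta$. No length increases. By (6), the result is a coupling of $D_k^++E_k^-$ with $E_k^++D_k^-$. Starting from an optimal coupling of $D$ and $E$, we obtain
$$W_{p,1}(D_k,E_k)\le2W_{p,p}(D,E).$$
Finally, (3) follows from the inequalities $\|\cdot\|_q\le\|\cdot\|_1$ and $\|\cdot\|_p\le\max(1,2^{1/p-1/q})\|\cdot\|_q$ on $\mathbb R^2$. ∎

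### The upper bounds of Theorem 2

Levels above $K$ vanish. By Theorem 1, it therefore suffices to prove $W_p(D_K,E_K)\le W_p(D,E)$.

For a $K$-element set $T$ of indices, put
$$z_T=(a_T,b_T)=\Bigl(\max_{i\in T}x_i,\ \min_{i\in T}y_i\Bigr).$$
Since $r_D\le K$ on $\mathbb H$, we have $\mathbf 1_{\{r_D\ge K\}}=\sum_T\mathbf 1_{Q(z_T)}$ there. So $D_K$ consists of the points $z_T\in\mathbb H$, and their intervals $[a_T,b_T]$ have disjoint interiors. Define $z_T'=(a_T',b_T')$ in the same way for $E$.

For each $T$, let $A=\max(a_T,a_T')$ and $B=\min(b_T,b_T')$. If $A<B$, pair $z_T$ with $z_T'$. Otherwise pair $z_T$, if it lies in $\mathbb H$, with a diagonal point $(t,t)$ where $t\in[a_T,b_T]\cap[B,A]$, and treat $z_T'$ likewise. This is a coupling of $D_K$ and $E_K$.

Each $T$ contributes at most one nonzero horizontal displacement, and none if $a_T=a_T'$. If $a_T<a_T'$, this displacement is the length of a subinterval of $[a_T,a_T']\cap[a_T,b_T]$. Choose $i\in T$ with $x_i'=a_T'$. The subinterval lies in $[x_i,x_i']$, and we charge it to $i$. If $a_T'<a_T$, proceed symmetrically.

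The sign of $x_i'-x_i$ determines which of these two cases can charge $i$. So the intervals charged to $i$ have disjoint interiors, and the $\ell^p$-norm of their lengths is at most $|x_i-x_i'|$. The same argument applies to vertical displacements. Hence the new coupling has $(p,p)$-cost at most that of the original one. ∎

## 5. The lower bound of Theorem 2

Choose an optimal coupling for each $W_p(D_k,E_k)$, and regard each pair as an edge directed from its first entry to its second. Treat all diagonal endpoints as distinct vertices. In the union of these graphs, outdegree minus indegree at $z\in\mathbb H$ equals
$$\sum_k(D_k-E_k)(z)=(D-E)(z).$$
We can therefore partition the edges into directed cycles and paths, so that exactly $(D-E)^+(z)$ paths start and $(D-E)^-(z)$ paths end at each $z\in\mathbb H$.

Match the common part of $D$ and $E$ to itself. Consider a path $z_0,\dots,z_n$, and write $z_i=(a_i,b_i)$, $\xi_i=a_i-a_{i-1}$ and $\zeta_i=b_i-b_{i-1}$. It suffices to match its endpoints in $\mathbb H$, to each other or to $\Delta$, with total $p$-th power cost at most
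$$(2K)^{p-1}\sum_{i=1}^n\bigl(|\xi_i|^p+|\zeta_i|^p\bigr).\tag{8}$$

Suppose the intervals $[a_i,b_i)$ with $i<j$ have a common point $t$. At most $2K$ bars of $D$ and $E$ together contain $t$. By Lemma 4(c), the numbers $a_0,\dots,a_{j-1}$ take at most $2K$ distinct values. So the running maximum of $a_0,\dots,a_j$ increases at most $2K$ times, and an increase at step $i$ is at most the positive part $(\xi_i)_+$. Hölder's inequality gives
$$\Bigl(\max_{i\le j}a_i-a_0\Bigr)^p\le(2K)^{p-1}\sum_i(\xi_i)_+^p.\tag{9}$$
The analogous bound holds for the running minimum, with the negative parts $(\xi_i)_-$. Both bounds also hold for the $b_i$.

If all $n+1$ intervals have a common point, match $z_0$ to $z_n$. The bounds of type (9), with $j=n$, give (8).

Otherwise, let $j$ be the least index for which
$$A:=\max_{i\le j}a_i\ \ge\ B:=\min_{i\le j}b_i.$$
If $z_0\in\mathbb H$, match it to $(t,t)$ with $t\in[a_0,b_0]\cap[B,A]$. By (9), the cost is at most
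$$(A-a_0)^p+(b_0-B)^p\le(2K)^{p-1}\sum_i\bigl((\xi_i)_+^p+(\zeta_i)_-^p\bigr).$$
If $z_n\in\mathbb H$, the same argument on the reversed path matches it to $\Delta$ at cost at most
$$(2K)^{p-1}\sum_i\bigl((\xi_i)_-^p+(\zeta_i)_+^p\bigr).$$
These two bounds add up to (8). ∎

## 6. The inequality of Theorem 3

Let $\varepsilon_k$ be the $k$-th minimum in the statement. Put $\rho=\sum_k\varepsilon_k$ and $\tau_k=(\varepsilon_k,-\varepsilon_k)$. For $1\le k\le K$, define
$$B_k^+=\{z\in\mathbb H:r_D(z)=k>r_E(z)\},\qquad B_k^-=\{z\in\mathbb H:r_E(z)=k>r_D(z)\}.$$
These sets are thin in the following sense.

**Lemma 6.** If $\sigma\in\{+,-\}$ and $z\in B_k^\sigma$, then $Q(z+\tau_k)\cap B_k^\sigma=\emptyset$.

*Proof.* By symmetry take $\sigma=+$. Let $z'\in Q(z+\tau_k)\cap\mathbb H$. Then $z+\tau_k\in\mathbb H$.

Suppose $\varepsilon_k=\|\lambda_k^D-\lambda_k^E\|_\infty$. Write $z=(t-h,t+h)$. Then $h\le\lambda_k^D(t)$, so $0<h-\varepsilon_k\le\lambda_k^E(t)$. Hence $r_E(z')\ge r_E(z+\tau_k)\ge k$, and $z'\notin B_k^+$.

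Suppose instead $\varepsilon_k=W_\infty(D_k,E_k)$. By Lemma 4(a), $z\in Q(u)$ for some $u\in D_k^+$. Let $w$ be the partner of $u$ in an optimal coupling. Then $z'\in Q(w)$, so $w\notin\Delta$. If $w\in E_k^+$, then $r_E(z')\ge k$. If $w\in D_k^-$, then $r_D(z')\ge k+1$ by Lemma 4(b). In both cases $z'\notin B_k^+$. ∎

Fix $s>2\rho$. Let $A$ be a nonempty submultiset of $D$ whose points have $\ell^\infty$-distance greater than $3s$ from $\Delta$. Put $A^*=A+[-3s,3s]^2\subset\mathbb H$. We prove Hall's condition
$$|A|\le E(A^*),\tag{10}$$
where $E(X)$ is the number of points of $E$ in $X$. To do so, we surround $A$ by a polygonal region and push its vertices out of the sets $B_k^\pm$.

**The initial region.** Tile the plane by the bricks
$$[(2i+j)s,(2i+j+2)s]\times[js,(j+1)s],\qquad i,j\in\mathbb Z.$$
Let $\Omega$ be the union of the bricks that meet $A+[-s,0]\times[0,s]$. Then
$$A+[-s,0]\times[0,s]\subset\operatorname{int}\Omega,\qquad\Omega+[0,s]\times[-s,0]\subset A^*.\tag{11}$$

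At each point of $(s\mathbb Z)^2$, two adjacent incident grid squares belong to the same brick. So $\partial\Omega$ has no pinch points, and it is a disjoint union of simple closed axis-parallel polygons. Call their maximal segments *sides*, and the endpoints of sides *vertices*. Every side has length at least $s$, and non-adjacent sides are at $\ell^\infty$-distance at least $s$.

Give each vertex $c$ the sign
$$\sigma(c)=f_{NW}-f_{NE}-f_{SW}+f_{SE}\in\{+1,-1\},$$
where the four terms are the values of $\mathbf 1_\Omega$ in the four open quadrants immediately around $c$.

**Pushing.** As long as some vertex $c$ lies in some $B_k^{\sigma(c)}$, move its vertical side right by $\varepsilon_k$ and its horizontal side down by $\varepsilon_k$. Each vertex takes its first coordinate from its vertical side and its second from its horizontal side, and it keeps its sign.

Vertices move only right and down. By Lemma 6, each pair $(c,k)$ triggers at most one move, so the process stops. A side has two vertices, so it moves by at most $2\rho$ in total.

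Interpolate linearly between the initial and final polygons, parametrizing each side affinely. Every boundary point is displaced by a vector in $[0,2\rho]\times[-2\rho,0]$. Any two such vectors differ by less than $s$ in $\ell^\infty$-norm. So no side degenerates, and non-adjacent sides never meet. The final polygons therefore bound a closed region $\Omega'$ whose vertices have the same signs as before.

By (11), the moving boundary avoids $A$ and stays in $A^*$. Hence
$$A\subset\operatorname{int}\Omega',\qquad\Omega'\subset A^*\subset\mathbb H.$$
Since the process has stopped, $\sigma(c)(r_D-r_E)(c)\le0$ at every vertex $c$ of $\Omega'$.

**Counting.** Cut $\Omega'$ into rectangles along the lines through its sides. Let $\widetilde\Omega$ be the disjoint union of the corresponding half-open rectangles $(a,a']\times[b,b')$. Then $\operatorname{int}\Omega'\subset\widetilde\Omega\subset\Omega'$. The number of points of $D$ in one such rectangle is
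$$r_D(a',b)-r_D(a,b)-r_D(a',b')+r_D(a,b'),$$
and similarly for $E$. Summing over the rectangles gives
$$D(\widetilde\Omega)-E(\widetilde\Omega)=\sum_c\sigma(c)(r_D-r_E)(c)\le0.$$
Thus $|A|\le D(\widetilde\Omega)\le E(\widetilde\Omega)\le E(A^*)$, which is (10).

**Conclusion.** Join a point of $D$ to a point of $E$ when their $\ell^\infty$-distance is at most $3s$. By (10) and Hall's theorem, some matching in this bipartite graph covers all points of $D$ farther than $3s$ from $\Delta$. By symmetry, some matching covers all such points of $E$.

The Mendelsohn–Dulmage theorem [MD] states that if a subset of each side of a finite bipartite graph can be covered by a matching, then one matching covers both subsets. Take such a matching and send the uncovered points to $\Delta$. This gives $W_\infty(D,E)\le3s$. Now let $s\downarrow2\rho$. ∎

Hall's theorem is used in a similar final step in Bjerkevik's stability proofs [Bj].

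## 7. Optimality

In all examples, translate the listed points by $(0,L)$ with $L$ large. All corners then lie in $\mathbb H$, as far from $\Delta$ as we wish.

Let $n\ge2$. For $1\le i\le n$, let $s_i$ be the odd element and $s_i'$ the even element of $\{i,i+1\}$. Both sequences are nondecreasing, and $|s_i-s_i'|=1$. For each $i<n$, one of the signed measures
$$\delta_{s_i}-\delta_{s_{i+1}},\qquad\delta_{s_i'}-\delta_{s_{i+1}'}\tag{12}$$
is zero and the other is $\delta_i-\delta_{i+2}$.

Call an axis-parallel line *good* for level $k$ if $D_k$ and $E_k$ restrict on it to the two measures (12), up to a common sign, and all their other points are at distance at least $2$ from it. A good line carries exactly one source. That source is at $\ell^\infty$-distance at least $2$ from every target and from $\Delta$.

In Examples A–C, the diagram $E$ is obtained from $D$ by replacing each $s_i$ by $s_i'$.

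**Example A (Theorem 1 for $q\le p$).** Let $D=\{(s_i,2i):1\le i\le n\}$. Then $W_{p,q}(D,E)\le n^{1/p}$. By (5), the lines $y=2i$ with $1\le i<n$ are good for level $1$. So
$$W_{p,q}(D_1,E_1)\ge2(n-1)^{1/p}.$$
Letting $n\to\infty$ shows that the constant is at least $2$. To obtain the same example at level $k$, add to both diagrams $k-1$ copies of a bar containing all the others.

**Example B (Theorem 1 for $q>p$).** Let $k=n+1$, and let $D$ consist of three groups of $n$ points:
$$(s_i,s_i),\qquad(0,-2i),\qquad(n+1+2i,\ n+2),\qquad1\le i\le n.$$
Then $W_{p,q}(D,E)\le2^{1/q}n^{1/p}$. We claim that
$$\{r_D\ge n+1\}=\bigcup_{i=1}^nQ\bigl(s_i,-2(n+1-i)\bigr)\ \cup\ \bigcup_{j=1}^nQ(n+1+2j,\ s_j).$$
Each listed apex has rank at least $n+1$. Conversely, consider the intersection of the quadrants of $n+1$ points of $D$.

- If both the second and third groups are used, it lies in $Q(s_n,-2)$.
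- If $i$ points come from the first group and the rest from the second, it lies in $Q(s_i,-2(n+1-i))$.
- If $j$ points come from the third group and the rest from the first, it lies in $Q(n+1+2j,s_j)$.

This proves the claim, and the same argument applies to $E$. By (5), the lines $y=-2(n+1-i)$ and $x=n+3+2i$, for $1\le i<n$, are good. They carry $2n-2$ distinct sources, so
$$W_{p,q}(D_k,E_k)\ge2(2n-2)^{1/p}.$$
Letting $n\to\infty$ shows that the constant is at least $2^{1+1/p-1/q}$. This completes the proof of Theorem 1.

**Example C (the upper bounds of Theorem 2).** For large $K$, let $n=\lfloor\sqrt K\rfloor$ and
$$D=\{(s_i,0):1\le i\le n\}+\{(0,-2j):1\le j\le K-n\}.$$
The maximal rank is $K$, and $W_p(D,E)\le n^{1/p}$. Put $s_0=s_0'=0$. For $n<k\le K-n$,
$$\{r_D\ge k\}=\bigcup_{i=0}^nQ\bigl(s_i,-2(k-i)\bigr).$$
By (5), each of these $K-2n$ levels has $n-1$ good horizontal lines. At each of these levels, therefore,
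$$W_p(D_k,E_k)\ge2(1-1/n)^{1/p}\,W_p(D,E).$$
So the constants $2K-1$ and $2^p(K-1)+1$ are asymptotically optimal.

**Example D (the inverse bounds).** Let $F=\{(j,K):1\le j<K\}$, and put $D=F+\{(0,0)\}$ and $E=F+\{(K,0)\}$. The point $(0,0)$ is at distance at least $K$ from every point of $E$. So $W_p(D,E)\ge K$ for all $p$.

For $1\le k\le K$, the set $\{r_D\ge k\}$ is the disjoint union of $\{r_E\ge k\}$ and $[k-1,k)\times(-\infty,0]$. Hence
$$D_k-E_k=\delta_{(k-1,0)}-\delta_{(k,0)},\qquad W_p(D_k,E_k)\le1,\qquad\|\lambda_k^D-\lambda_k^E\|_\infty\le1.$$
It follows that the constant on the left of (4) cannot exceed $K^{1-p}$. Also, the $\ell^\theta$-norm of the terms in Theorem 3 is at most $K^{1/\theta}$, which is $o(K)$ for $\theta>1$. This completes the proofs of Theorems 2 and 3. ∎
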